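\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ppk}{\mathcal{P}^+_{k}}
\newcommand{\Pmk}{\mathcal{P}^-_{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\LSC}{LSC}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Multiple principal eigenfunctions]{Multiple principal eigenfunctions for the truncated Laplacians in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the principal eigenvalue of the truncated Laplacian $\Ppk$ in a convex domain of $\R^N$ need not be simple. For $k\geq4$ and $N\geq m(k+1)-1$ we construct smooth uniformly convex domains, arbitrarily close to a ball, with $m$ linearly independent positive eigenfunctions (Theorem 1). The eigenvalue is simple in balls, and in all bounded convex domains if $k=1$. The construction also gives a smooth uniformly convex body which splits into several components under the mean curvature flow in higher codimension of Ambrosio and Soner, and a uniformly elliptic Hessian operator whose torsion function in a convex domain has disconnected superlevel sets. These examples rest on an explicit homogeneous barrier of degree less than two. The barrier shows as well that solutions of $\Ppk(D^2u)=0$ need not be semiconcave.
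\end{abstract}

\maketitle

\section{Introduction}

Denote by $\lambda_1(X)\leq\dots\leq\lambda_N(X)$ the eigenvalues of a symmetric matrix $X$ of order $N$. Given an integer $1\leq k<N$, the truncated Laplacians are
\[
\Pmk(X)=\lambda_1(X)+\dots+\lambda_k(X),\qquad \Ppk(X)=\lambda_{N-k+1}(X)+\dots+\lambda_N(X).
\]
They are the minimum and the maximum of $\tr(X|_V)$ over the $k$-dimensional subspaces $V$. In particular $\Pmk$ is concave, and
\begin{equation}\label{subadd}
\Ppk(X-Y)\leq\Ppk(X)-\Pmk(Y).
\end{equation}
The principal eigenvalue of $\Ppk$ in a bounded domain $\Omega\subset\R^N$ is
\[
\mu_k^+(\Omega)=\sup\left\{\mu\,:\,\exists\, v\in\LSC(\Omega),\ v>0,\ \Ppk(D^2v)+\mu v\leq0\ \text{in }\Omega\right\},
\]
and a principal eigenfunction is a solution $u\in C(\ol\Omega)$ of
\begin{equation}\label{EP}
\left\{\begin{array}{cl}
\Ppk(D^2u)+\mu_k^+(\Omega)\,u=0,\quad u>0&\text{in }\Omega\\
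u=0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
All equations are meant in the viscosity sense \cite{CIL}. We call $\mu_k^+(\Omega)$ \emph{simple} if any two solutions of \eqref{EP} are proportional. This paper is devoted to the question whether $\mu_k^+(\Omega)$ is simple when $\Omega$ is convex.

Let us first recall what is known. For uniformly elliptic operators simplicity is a basic fact, see Berestycki, Nirenberg and Varadhan \cite{BNV} for linear equations and Quaas and Sirakov \cite{QS} for fully nonlinear ones. It comes from the strong maximum principle, which fails for $\Ppk$. The eigenvalue $\mu_k^+$ was introduced by Birindelli, Galise and Ishii, who constructed eigenfunctions for $k=1$ in uniformly convex domains \cite{BGI1} and then in strictly convex ones \cite{BGI3}. Its dependence on the domain is studied in \cite{BGI2,PRS,BJM}. The compactness needed for $k\geq2$ has just been provided by the interior Lipschitz estimate of Caneti and Ferrari \cite{CF}. To our knowledge, simplicity has remained open.

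The answer is negative, even for very regular domains. For $\ep\in(0,1)$, let us say that $\Omega$ is \emph{$\ep$-round} if it is convex with $C^\infty$ boundary, $B_{1-\ep}\subset\Omega\subset B_{1+\ep}$, and all principal curvatures of $\partial\Omega$ are at least $1-\ep$.

\begin{theorem}\label{main}
Let $k\geq4$, $m\geq2$ and $N\geq m(k+1)-1$. For every $\ep\in(0,1)$ there exist an $\ep$-round domain $\Omega\subset\R^N$, points $a_1,\dots,a_m\in\Omega$ and $\delta>0$ such that, for every $\gamma\in[1-\delta,1+\delta]^m$, problem \eqref{EP} has a solution $u_\gamma$ with
\[
u_\gamma(a_i)=\gamma_i\qquad\text{for }i=1,\dots,m.
\]
In particular there are $m$ linearly independent principal eigenfunctions. Moreover, the maximum points of $u_{(1,\dots,1)}$ are exactly $a_1,\dots,a_m$.
\end{theorem}

Thus simplicity fails whenever $k\geq4$ and $N\geq2k+1$, the first case being $\mathcal P_4^+$ in $\R^9$. It is lost under arbitrarily small perturbations of the ball, in view of the following complement.

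\begin{theorem}\label{simple}
The eigenvalue $\mu_k^+(\Omega)$ is simple if $\Omega$ is a ball, or if $k=1$ and $\Omega$ is any bounded convex domain.
\end{theorem}

For general convex domains we do not decide the cases $k=2,3$, nor the cases $4\leq k<N\leq2k$.

Here is the mechanism behind Theorem \ref{main}. The first eigenfunction of the Laplacian in a flat $k$-dimensional disc, extended by zero, is a subsolution for $\Ppk$. In a ball the best discs all pass through the center, and this forces uniqueness. We take $m$ mutually orthogonal such discs and move them a small distance $g$ apart. Gluing the radial eigenfunctions centered at the new centers creates an error of order one in a region of size $g$. We absorb it with a function $w\geq0$ which vanishes on the planes of the discs, satisfies $\Pmk(D^2w)\geq0$, and is homogeneous of degree $\alpha<2$, so that its Hessian has the size $g^{\alpha-2}$ in that region. No convex function can do this.

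The same construction applies to the $k$-dimensional mean curvature flow in $\R^N$, in the level set formulation of Ambrosio and Soner \cite{AS}, which is recalled in Section \ref{flow}. For a body, this is the motion of the boundary by the sum of its $k$ smallest principal curvatures.

\begin{theorem}\label{split}
Let $k\geq4$, $m\geq2$ and $N\geq m(k+2)-1$. For every $\ep\in(0,1)$ there is an $\ep$-round domain $\Omega\subset\R^N$ such that the $k$-dimensional level set flow $K_t$ of $\ol\Omega$ has the following properties, with $T=\frac1{2k}$. The set $K_t$ has at least $m$ connected components for $t<T$ close to $T$, it consists of exactly $m$ points for $t=T$, and it is empty for $t>T$.
\end{theorem}

In codimension one, convex bodies shrink to a single round point by Huisken's theorem \cite{H}. For $k=1$ the arrival time of a convex body is quasiconcave, see Larsson and Ruf \cite{LR}. Andrews, McCoy and Zheng \cite{AMZ} showed that convexity can be lost under many flows by functions of the curvatures. In Theorem \ref{split} even connectedness is lost. Two more consequences of the construction, on uniformly elliptic equations and on interior regularity, are Theorems \ref{torsion} and \ref{singular}.

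We close with some related ideas. Functions with $\Pmk(D^2w)\geq0$ are the $k$-plurisubharmonic functions of Harvey and Lawson \cite{HL1,HL2}. Near each plane our $w$ behaves like a product of two powers, as in Pogorelov's example for the Monge--Amp\`ere equation \cite{P}. Working in disjoint conical neighborhoods of the planes is in the spirit of Lawlor's criterion for area-minimizing cones \cite{L}. Finally, the discs play the part that the components of the Aubry set play in the nonuniqueness for critical Hamilton--Jacobi equations \cite{FS}.

\section{Eigenvalue problem}

We shall use the following known facts, where $\Omega$ is a bounded domain and $f,\tilde f\in C(\Omega)$ are bounded.
\begin{itemize}
\item[(F1)] If $u\in\USC(\ol\Omega)$ is a subsolution and $v\in\LSC(\ol\Omega)$ is a supersolution of $\Ppk(D^2u)=f$ in $\Omega$, and $u\leq v$ on $\partial\Omega$, then $u\leq v$ in $\Omega$. If $\Omega$ is strictly convex, this equation has a solution in $C(\ol\Omega)$ which vanishes on $\partial\Omega$ \cite[Theorem 1 and Section 2.2]{BGI3}.
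\item[(F2)] If $u\geq0$ and $\Ppk(D^2u)\leq0$ in $\Omega$, then $u>0$ or $u\equiv0$ \cite[Remark 2.6]{BGI1}.
\item[(F3)] If $u\in C(\Omega)$ solves $\Ppk(D^2u)=f$ and $B_R(x_0)\Subset\Omega$, then the Lipschitz constant of $u$ in $B_{R/2}(x_0)$ is bounded in terms of $k$, $R$, $\|f\|_\infty$ and the oscillation of $u$ in $B_R(x_0)$ \cite[Theorem 1.1]{CF}.
\item[(F4)] If $u,v\in C(\Omega)$, $\Ppk(D^2u)\geq f$ and $\Ppk(D^2v)\leq\tilde f$, then $\Ppk(D^2(u-v))\geq f-\tilde f$. This follows from the theorem on sums \cite{CIL} and the subadditivity of $\Ppk$, see \cite[Lemma 3.1]{GV}.
\end{itemize}

Let $\Lambda$ be the first Dirichlet eigenvalue of the Laplacian in the unit ball of $\R^k$. The profile $j$ of its eigenfunction is an even analytic function on $\R$, with
\[
j''+\frac{k-1}{r}j'+\Lambda j=0,\qquad j(0)=1,\qquad j(1)=0.
\]
Fix $r_0\in(1,2)$ such that $j'<0$ in $(0,r_0]$. The equation gives $\big(r^k(j''-j'/r)\big)'=-\Lambda r^kj'$, hence
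\begin{equation}\label{order}
j''>j'/r\qquad\text{in }(0,r_0].
\end{equation}
The Hessian of $j(|x|)$ in $\R^N$ has the eigenvalue $j''$ once and the eigenvalue $j'/r$ with multiplicity $N-1$. Therefore
\begin{equation}\label{radial}
\Ppk\big(D^2j(|x|)\big)+\Lambda j(|x|)=0\qquad\text{in }B_{r_0}\subset\R^N.
\end{equation}

The next lemma uses a test function in a thin cylinder around a flat disc, a device taken from \cite[Section 2.1]{BGI3}.

\begin{lemma}\label{disc}
If $\Omega$ contains a relatively open flat $k$-dimensional disc of radius $1$, then $\mu_k^+(\Omega)\leq\Lambda$. In particular $\mu_k^+(B_1)=\Lambda$.
\end{lemma}

\begin{proof}
Choose coordinates $x=(x',x'')\in\R^k\times\R^{N-k}$ in which the disc is $\{|x'|<1,\ x''=0\}$. Given $R\in(0,1)$, the cylinder $Z=\{|x'|\leq R,\ K|x''|^2\leq1\}$ is contained in $\Omega$ for $K$ large. The function
\[
\zeta(x)=j(|x'|/R)\,(1-K|x''|^2)
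\]
is positive inside $Z$ and vanishes on $\partial Z$. Moreover $\Ppk(D^2\zeta)\geq\Delta_{x'}\zeta=-\Lambda R^{-2}\zeta$.

Let $\mu$ and $v$ be as in the definition of $\mu_k^+(\Omega)$. The upper semicontinuous function $\zeta/v$ attains its maximum over $Z$ at an interior point. There a positive multiple of $\zeta$ touches $v$ from below, so $\Ppk(D^2\zeta)+\mu\zeta\leq0$ at that point. Hence $\mu\leq\Lambda R^{-2}$, and we let $R\to1$. For the ball, the opposite inequality follows from \eqref{radial}.
\end{proof}

\subsection{Uniqueness}
Both cases of Theorem \ref{simple} reduce to the following statement.

\begin{proposition}\label{inball}
Assume that $0\in\Omega\subset B_1$ and $\mu_k^+(\Omega)=\Lambda$. Then $\mu_k^+(\Omega)$ is simple.
\end{proposition}

\begin{proof}
Let $u,v$ solve \eqref{EP} and let $\ol B_\delta\subset\Omega$. Take a solution $h$ of
\[
h''+\frac{k-1}rh'+\Lambda h=-1\quad\text{in }[\delta,1],\qquad h(1)=1.
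\]
For $\sigma>0$ small, $\omega=j+\sigma h$ is positive in $[\delta,1]$ and satisfies $\omega''>\omega'/r$ there, by \eqref{order}. As a radial function it then solves
\[
\Ppk(D^2\omega)+\Lambda\omega=-\sigma\qquad\text{in }B_1\setminus\ol B_\delta.
\]
Set $\theta=\max_{\ol B_\delta}u/v$ and $U=u-\theta v$. Then $U\leq0$ on $\ol B_\delta\cup\partial\Omega$, and $\Ppk(D^2U)+\Lambda U\geq0$ by (F4). If $U$ were positive somewhere, then for some $M>0$ the function $M\omega$ would touch $U$ from above at a point of $\Omega\setminus\ol B_\delta$. This would give $-M\sigma\geq0$. Hence $u\leq\theta v$ in $\Omega$. Letting $\delta\to0$ we get $u/u(0)\leq v/v(0)$, and the roles of $u$ and $v$ can be exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
For a ball, use Lemma \ref{disc} and Proposition \ref{inball}.

Let $k=1$, let $\Omega$ be convex and let $u$ solve \eqref{EP}. We have $\mu_1^+(\Omega)>0$, by a dilation of \eqref{radial}. So we may normalize $\Omega$ and $u$ in such a way that $\mu_1^+(\Omega)=\Lambda=\pi^2/4$ and $\max u=u(0)=1$. By Proposition \ref{inball} it is enough to show that $\Omega\subset B_1$.

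If this is false then, after a rotation, $\Omega$ contains the segment $[0,R]\times\{0\}$ for some $R>1$. Pick $0<\delta<\min\{R-1,R/2\}$, put $\kappa=\frac{\pi}{2(R-\delta)}<\frac\pi2$, and consider
\[
\zeta=\cos\big(\kappa(x_1-\delta)\big)(1-K|x''|^2)\qquad\text{in }Z=\{0\leq x_1\leq R,\ K|x''|^2\leq1\}.
\]
For $K$ large we have $Z\subset\Omega$, and $\zeta/u<1$ on the face $\{x_1=0\}$, because $\cos(\kappa\delta)<1=u(0)$. On the rest of $\partial Z$ we have $\zeta=0$, while $\zeta/u\geq1$ at $(\delta,0)$. So $\zeta/u$ has an interior maximum. As in Lemma \ref{disc}, this gives $\pi^2/4\leq\kappa^2$, a contradiction.
\end{proof}

\subsection{Nonuniqueness}\label{construction}
Let $E_1,\dots,E_m$, with $m\geq2$, be mutually orthogonal nonzero linear subspaces of $\R^n$, where $n>k$. For $z\in\R^n$ let $s_i(z)$ be the length of the orthogonal projection of $z$ onto $E_i$, and let $d_i(z)=\dist(z,E_i)$. We set
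\[
\Gamma_i=\{d_i<s_i\},\qquad\Sigma=\{2d_i\geq s_i\ \text{ for all }i\}.
\]
The open cones $\Gamma_i$ are pairwise disjoint, since $s_i^2>|z|^2/2$ in $\Gamma_i$. We need the following barrier, whose construction is postponed to Section \ref{barriers}.

\begin{proposition}\label{barrier}
Let $k\geq4$. There exist $\alpha\in(1,2)$ and $c,C>0$ with the following property. For every $g\in(0,1)$ there is $W\in C^\infty(\R^n)$ such that, in the shell $\{g\leq|z|\leq3\}$,
\begin{enumerate}
\item[\emph{(i)}] $W\geq0$, $\Pmk(D^2W)\geq0$, and $W=0$ on $E_1\cup\dots\cup E_m$;
\item[\emph{(ii)}] $W+|DW|\leq C$ and $D^2W\geq-C|z|^{\alpha-2}I$;
\item[\emph{(iii)}] $W\geq c|z|^\alpha$ and $\Pmk(D^2W)\geq c|z|^{\alpha-2}$ on $\Sigma$.
\end{enumerate}
\end{proposition}

We carry out the construction in a form that also serves for the applications. Let $k\geq4$, $\ell\in\{k,k+1\}$ and $N\geq m(\ell+1)-1$. Write
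\[
\cL u=\Ppk(D^2u)+\mu u+\beta,
\]
and consider the two cases
\[
\begin{array}{llll}
\text{(E)}\quad&\psi(x)=j(|x|),\quad&\mu=\Lambda,\quad&\beta=0;\\[2pt]
\text{(T)}&\psi(x)=1-|x|^2,&\mu=0,&\beta=2k.
\end{array}
\]
In both of them $\cL\psi=0$ in $B_{r_0}$. Fix $r_1\in(1,r_0)$.

Disjoint affine planes are obtained by slicing linear subspaces of $\R^{N+1}$. Take $n=N+1$ and $\dim E_i=\ell+1$. Choose unit vectors $e_i\in E_i$ and put $\nu=(e_1+\dots+e_m)/\sqrt m$. We identify $\R^N$ with $\nu^\perp$ and, for a small $g>0$, we associate with $x\in\R^N$ the point
\[
z=x+g\nu,\qquad\rho:=|z|=\sqrt{|x|^2+g^2}.
\]
Functions of $z$ are thus regarded as functions of $x$. The conclusions of Proposition \ref{barrier} remain valid for $x\in\ol B_{r_1}$, with derivatives taken in $x$, because restricting a quadratic form to a hyperplane does not decrease $\Pmk$. We have $z\in E_i$ if and only if $x$ belongs to the $\ell$-dimensional affine plane
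\[
L_i=a_i+(E_i\cap e_i^\perp),\qquad a_i=g(\sqrt m\,e_i-\nu).
\]
Note that $|a_i|=g\sqrt{m-1}$. Let
\[
D_i=L_i\cap B_1(a_i),\qquad U_i=\{x\,:\,2d_i(z)<s_i(z)\},\qquad S=\{x\,:\,z\in\Sigma\}.
\]
Then $L_i\subset U_i$, and $\R^N\setminus S$ is the disjoint union of the open sets $U_i$.

Fix smooth functions $\chi_i:\R^{N+1}\setminus\{0\}\to[0,1]$, homogeneous of degree zero, supported in $\Gamma_i$, and equal to $1$ where $2d_i\leq s_i$. In case (E) let $\gamma\in[1-g^2,1+g^2]^m$, and in case (T) let $\gamma=\mathbf1:=(1,\dots,1)$. Define
\[
\psi_\gamma(x)=\psi(x)+\sum_{i=1}^m\chi_i(z)\big(\gamma_i\psi(x-a_i)-\psi(x)\big).
\]
Observe that
\begin{equation}\label{inU}
\psi_\gamma=\gamma_i\,\psi(\cdot-a_i)\qquad\text{in }U_i.
\end{equation}
Finally, for $\eta>0$, we set
\[
\Phi=\psi_{\mathbf1}-2\eta W,\qquad\Omega=\{x\in B_{r_1}\,:\,\Phi(x)>0\}.
\]

\begin{lemma}\label{domain}
Given $\ep\in(0,1)$, one can choose $\eta$ and then $g$ so small that the following hold for all $\gamma$ as above and all $\theta\geq\eta$.
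\begin{enumerate}
\item[\emph{(a)}] $\cL(\psi_\gamma-\theta W)\leq0$ in $B_{r_1}$.
\item[\emph{(b)}] $\Omega\Subset B_{r_1}$ is $\ep$-round, $\Phi<0$ in $\ol B_{r_1}\setminus\ol\Omega$, and $\Omega\cap L_i=D_i$.
\item[\emph{(c)}] $\psi_\gamma-\eta W\geq\Phi/2$ in $\ol\Omega$.
\item[\emph{(d)}] $\psi_{\mathbf1}-\theta W\leq1$ in $\ol B_{r_1}$, with equality exactly at $a_1,\dots,a_m$. On $S\cap\ol B_{r_1}$ this function is at most $1-c\eta g^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $C$ denotes constants independent of $g$, $\eta$ and $\gamma$. We take $g$ so small that $g^2\leq\frac12$ and $|a_i|<\min\{r_0-r_1,r_1-1\}$.

Let $f_i=\gamma_i\psi(\cdot-a_i)-\psi$. Since $D\psi(0)=0$, in $\ol B_{r_1}$ we have $|f_i|\leq Cg\rho$ and $|Df_i|+|D^2f_i|\leq Cg$. Also $|D\chi_i|\leq C/\rho$ and $|D^2\chi_i|\leq C/\rho^2$. Hence
\begin{equation}\label{error}
|\psi_\gamma-\psi|+|D(\psi_\gamma-\psi)|\leq Cg,\qquad|D^2(\psi_\gamma-\psi)|\leq C\,\frac g\rho.
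\end{equation}

(a) By \eqref{subadd} and $\mu W\geq0$,
\[
\cL(\psi_\gamma-\theta W)\leq\cL\psi_\gamma-\theta\,\Pmk(D^2W).
\]
In $U_i$ the right hand side is nonpositive, since $\cL\psi_\gamma=0$ there by \eqref{inU}. On $S$ we use $\cL\psi=0$, \eqref{error} and $g/\rho\leq(g/\rho)^{2-\alpha}$. They show that the right hand side is at most
\[
\big(Cg^{2-\alpha}-c\eta\big)\rho^{\alpha-2}.
\]
Since $\alpha<2$, this is negative when $g$ is small in terms of $\eta$.

(b) By \eqref{error} and Proposition \ref{barrier}(ii),
\[
\|\Phi-\psi\|_{C^1(\ol B_{r_1})}\leq C(\eta+g),\qquad D^2\Phi\leq D^2\psi+C(\eta+g)I\quad\text{for }\tfrac12\leq|x|\leq r_1.
\]
So, for $\eta+g$ small, $\Phi$ is positive in $\ol B_{1/2}$, negative on $\partial B_{r_1}$, and has negative radial derivative in between. Thus $\partial\Omega=\{\Phi=0\}$ is a smooth radial graph. As $\eta+g\to0$, this graph and its tangent planes converge uniformly to the unit sphere and its tangent planes. On the unit sphere, $-\langle D^2\psi\,\xi,\xi\rangle=|D\psi|>0$ for every unit tangent vector $\xi$. Therefore, for unit vectors $\xi$ tangent to $\partial\Omega$,
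\[
\frac{-\langle D^2\Phi\,\xi,\xi\rangle}{|D\Phi|}\geq1-o(1).
\]
The left hand side is the second fundamental form of $\partial\Omega$. Hence $\Omega$ is convex, and it is $\ep$-round for $\eta+g$ small. On $L_i$ we have $\Phi=\psi(\cdot-a_i)$, so $\Omega\cap L_i=D_i$.

(c) In $U_i$ we have $\psi_\gamma-\eta W\geq\gamma_i\Phi$, by \eqref{inU} and $2\gamma_i\geq1$. On $S$ we have
\[
\psi_\gamma-\eta W-\Phi\geq c\eta g^\alpha-Cg^2\geq0
\]
when $g$ is small in terms of $\eta$. Since $\Phi\geq0$ in $\ol\Omega$, (c) follows.

(d) The function $\psi_{\mathbf1}$ is a convex combination of $\psi$ and its translates, so $\psi_{\mathbf1}\leq1$. On $S$ we use $W\geq cg^\alpha$. In $U_i$ we use \eqref{inU}, $W\geq0$ and $W(a_i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{domain} in case (E) with $\ell=k$, and we set $\delta=g^2$. Fix $\gamma$ and let
\[
u_0=\psi_\gamma-\eta W.
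\]
By (a) and (c), $u_0$ is nonnegative in $\ol\Omega$, positive in $\Omega$, and $\Ppk(D^2u_0)+\Lambda u_0\leq0$. Together with Lemma \ref{disc}, this gives $\mu_k^+(\Omega)=\Lambda$.

Define $\ul u$ on $\ol\Omega$ by
\[
\ul u=\gamma_i\psi(\cdot-a_i)\quad\text{on }D_i,\ i=1,\dots,m,\qquad\ul u=0\quad\text{elsewhere}.
\]
This function is upper semicontinuous and vanishes on $\partial\Omega$. It satisfies $0\leq\ul u\leq u_0$, with $\ul u=u_0$ on the discs. Moreover
\begin{equation}\label{sub}
\Ppk(D^2\ul u)+\Lambda\ul u\geq0\qquad\text{in }\Omega.
\end{equation}
Indeed, if a smooth $\varphi$ touches $\ul u$ from above at $x\in D_i$, then the trace of $D^2\varphi(x)$ along $L_i$ is at least $-\Lambda\ul u(x)$. Near any other point of $\Omega$ the function $\ul u$ vanishes identically, because $\Omega\cap L_i=D_i$.

By (F1) we can define $u_{h+1}\in C(\ol\Omega)$, for $h=0,1,2,\dots$, as the solution of
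\[
\left\{\begin{array}{cl}
\Ppk(D^2u_{h+1})=-\Lambda u_h&\text{in }\Omega\\
u_{h+1}=0&\text{on }\partial\Omega.
\end{array}\right.
\]
We claim that $\ul u\leq u_{h+1}\leq u_h$. For $h=0$, the function $u_0$ is a supersolution of this problem, so $u_1\leq u_0$. If $u_h\leq u_{h-1}$, then $u_h$ is a supersolution, so $u_{h+1}\leq u_h$. If $\ul u\leq u_h$, then $\ul u$ is a subsolution by \eqref{sub}, so $\ul u\leq u_{h+1}$. The claim follows by induction.

The sequence $(u_h)$ is bounded, hence locally equi-Lipschitz by (F3). Its monotone limit $u_\gamma$ is therefore a locally uniform limit, and it solves $\Ppk(D^2u_\gamma)+\Lambda u_\gamma=0$ in $\Omega$. Since $0\leq u_\gamma\leq u_1$, it is continuous in $\ol\Omega$ and vanishes on $\partial\Omega$. From $\ul u\leq u_\gamma\leq u_0$ we get $u_\gamma(a_i)=\gamma_i$. Then $u_\gamma>0$ in $\Omega$ by (F2).

The admissible vectors $\gamma$ span $\R^m$, so $m$ of the functions $u_\gamma$ are linearly independent. The last assertion of the theorem follows from $u_{\mathbf 1}\leq\psi_{\mathbf 1}-\eta W$ and (d).
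\end{proof}

\subsection{Application: level sets for uniformly elliptic equations}
In a convex domain, the first eigenfunction and the torsion function of the Laplacian have convex superlevel sets. Results of this type extend to fully nonlinear operators under structure conditions, see \cite{BL,ALL}, and they can fail for semilinear equations \cite{HNS}. For $\tau>0$ the operator $\Ppk(D^2u)+\tau\Delta u$ is uniformly elliptic, convex, positively homogeneous and invariant under rotations. These properties do not even make the superlevel sets connected.

\begin{theorem}\label{torsion}
Let $k,m,N,\ep$ be as in Theorem \ref{main}. There exist an $\ep$-round domain $\Omega$ and $\tau_0>0$ such that, for $0\leq\tau\leq\tau_0$, the solution of
\[
\left\{\begin{array}{cl}
\Ppk(D^2u)+\tau\Delta u=-1&\text{in }\Omega\\
u=0&\text{on }\partial\Omega
\end{array}\right.
\]
has a superlevel set with at least $m$ connected components.
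\end{theorem}

\begin{proof}
We use Lemma \ref{domain} in case (T) with $\ell=k$. Set $v=2ku\geq0$, which solves the same problem with right hand side $-2k$. Choose $R<1<\lambda$ so close to $1$ that
\[
h:=\lambda(1-c\eta g^\alpha)<R^2/\lambda.
\]
Since $\Phi$ is smooth and $\Ppk(D^2\Phi)\leq-2k$, for $\tau$ small $\lambda\Phi$ is a strict classical supersolution. Hence $v\leq\lambda\Phi$, and $v\leq h$ on $S\cap\Omega$ by (d).

Next write $x-a_i=x'+x''$, with $x'$ parallel and $x''$ orthogonal to $L_i$. Let $\zeta=R^2-|x'|^2-K|x''|^2$, with $K$ so large that $\{\zeta\geq0\}\subset\Omega$. As $\Ppk(D^2\zeta)\geq-2k$, for $\tau$ small $\zeta/\lambda$ is a strict classical subsolution. Comparison in $\{\zeta>0\}$ gives $v(a_i)\geq R^2/\lambda>h$. Thus $\{v>h\}$ is contained in the disjoint union of the open sets $U_i$ and meets each of them.
\end{proof}

\section{Mean curvature flow in higher codimension}\label{flow}

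For $p\neq0$ let
\[
G(p,X)=\min\{\tr(X|_V)\,:\,\dim V=k,\ V\perp p\}.
\]
Clearly $G(p,X)\geq\Pmk(X)$. Ambrosio and Soner \cite[Sections 2 and 3]{AS} study the equation
\begin{equation}\label{LS}
v_t=G(Dv,D^2v)\qquad\text{in }\R^N\times(0,\infty),
\end{equation}
where the semicontinuous envelopes of $G$ are used at $p=0$. They prove the following. Every bounded uniformly continuous initial datum $v_0\geq0$ gives a unique bounded uniformly continuous solution $v$, and the comparison principle holds in this class. If $K=\{v_0=0\}$ is compact and $v_0$ is bounded away from zero at infinity, then the sets $K_t=\{v(\cdot,t)=0\}$ depend only on $K$, and they increase with $K$. They form the level set flow of $K$. If $K$ is a smooth closed $k$-dimensional submanifold, then $K_t$ agrees with its classical mean curvature flow as long as the latter is smooth and embedded.

\begin{proof}[Proof of Theorem \ref{split}]
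We use Lemma \ref{domain} in case (T) with $\ell=k+1$. The body $\ol\Omega$ contains the unit sphere of $L_i$ centered at $a_i$, which has dimension $k$. By inclusion,
\begin{equation}\label{inner}
\{x\in L_i\,:\,|x-a_i|^2=1-2kt\}\subset K_t\qquad\text{for }0\leq t\leq T.
\end{equation}
Here the case $t=T$ follows from the continuity of $v$.

We claim that
\begin{equation}\label{outer}
K_t\subset\{x\in\ol\Omega\,:\,\Phi(x)\geq2kt\}\qquad\text{for }t\geq0.
\end{equation}
Take $\sigma>0$ such that $\Phi<-\sigma$ on $\partial B_{r_1}$. Let $\Theta$ be a smooth nondecreasing function which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[\sigma,\infty)$. The function
\[
\ul v(x,t)=\Theta(2kt-\Phi(x)),
\]
extended by $1$ for $x\notin B_{r_1}$, is smooth. By Lemma \ref{domain}(a), $\Pmk(-D^2\Phi)\geq2k$. So at points where $D\ul v\neq0$,
\[
G(D\ul v,D^2\ul v)=\Theta'\,G(-D\Phi,-D^2\Phi)\geq2k\Theta'=\ul v_t.
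\]
At points where $D\ul v=0$, either $D\Phi=0$ or $\Theta'=0$. In the latter case also $\Theta''=0$, since $\Theta'\geq0$. In both cases $D^2\ul v=-\Theta'D^2\Phi$, and hence $\Pmk(D^2\ul v)\geq\ul v_t$. Thus $\ul v$ is a subsolution of \eqref{LS}. The zero set of $\ul v(\cdot,0)$ is $\ol\Omega$, and the solution with this initial datum lies above $\ul v$. This proves \eqref{outer}.

By \eqref{inner}, \eqref{outer} and Lemma \ref{domain}(d), we have $K_T=\{a_1,\dots,a_m\}$, and $K_t=\emptyset$ for $t>T$. If $1-c\eta g^\alpha<2kt\leq1$, then $K_t$ misses $S$ and meets each $U_i$. So it has at least $m$ components.
\end{proof}

\section{Homogeneous barriers}\label{barriers}

Proposition \ref{barrier} is obtained by smoothing the function given by the next lemma. We keep the notation $E_i,s_i,d_i,\Gamma_i,\Sigma$ of Subsection \ref{construction}, and we set
\[
E=E_1\cup\dots\cup E_m,\qquad\Sigma'=\{4d_i\geq s_i\ \text{ for all }i\}.
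\]

\begin{lemma}\label{homog}
Let $k\geq4$. There exist $\alpha\in(1,2)$, constants $c_1,C_1>0$ and a function $w\in C(\R^n)\cap C^{1,1}_{\rm loc}(\R^n\setminus E)$, positively homogeneous of degree $\alpha$, such that $w=0$ on $E$, $w>0$ outside $E$, and almost everywhere
\begin{gather*}
|Dw|\leq C_1|z|^{\alpha-1},\qquad D^2w\geq-C_1|z|^{\alpha-2}I,\qquad\Pmk(D^2w)\geq0,\\
w\geq c_1|z|^\alpha\quad\text{and}\quad\Pmk(D^2w)\geq c_1|z|^{\alpha-2}\qquad\text{in }\Sigma'.
\end{gather*}
Any prescribed $\alpha\in(1,2)$ can be obtained if $k$ is large enough.
\end{lemma}

Let us deduce the proposition before proving the lemma.

\begin{proof}[Proof of Proposition \ref{barrier}]
Let $\sigma=\frac14c_1(g/2)^\alpha$. Take a smooth convex function $\Theta$ with $\Theta=0$ in $(-\infty,\sigma]$ and $\Theta'=1$ in $[2\sigma,\infty)$. Then $\Theta(w)$ vanishes in a neighborhood of $E$, belongs to $C^{1,1}_{\rm loc}(\R^n)$, and satisfies
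\[
w-2\sigma\leq\Theta(w)\leq w,\qquad D^2\Theta(w)\geq\Theta'(w)D^2w\quad\text{a.e.},
\]
where $0\leq\Theta'\leq1$. In $\Sigma'\cap\{|z|\geq g/2\}$ we have $w\geq4\sigma$, so that $\Theta(w)\geq w/2$ and $D^2\Theta(w)=D^2w$ there.

Let $W$ be the convolution of $\Theta(w)$ with a standard mollifier of radius $r<g/2$, and let $A=\{g\leq|z|\leq3\}$. By compactness we can take $r$ so small that the $r$-neighborhood of $E\cap A$ lies in $\{w<\sigma\}$ and the $r$-neighborhood of $\Sigma\cap A$ lies in $\Sigma'$. Since $\Pmk$ is concave, $\Pmk(D^2W)$ is at least the mollification of $\Pmk(D^2\Theta(w))$. Moreover $|z|/2\leq|z'|\leq2|z|$ whenever $z\in A$ and $|z'-z|\leq r$. Properties (i)--(iii) now follow from Lemma \ref{homog}, with constants independent of $g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{homog}]
\textbf{Step 1.} Let $p>1>q>0$, $\alpha=p+q$ and $\kappa=(p-q)/2$. In $\Gamma_i$ we write $s=s_i$, $d=d_i$, $y=d^2/s^2\in[0,1)$, and we define
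\begin{equation}\label{w}
w=s^q\,d^{\,p}\,e^{-\kappa y/2}.
\end{equation}
Outside the cones $\Gamma_i$ we let $w$ be the radial function $w_0=2^{-\alpha/2}e^{-\kappa/2}|z|^\alpha$. From \eqref{w},
\[
P:=\frac{d\,w_d}{w}=p-\kappa y,\qquad Q:=\frac{s\,w_s}{w}=q+\kappa y.
\]
At $y=1$ we have $P=Q=\alpha/2$. So \eqref{w} and $w_0$ have the same value and the same gradient on $\partial\Gamma_i\setminus\{0\}$. Hence each function $(w-w_0)\mathbf1_{\Gamma_i}$, and therefore $w$, belongs to $C^{1,1}_{\rm loc}(\R^n\setminus E)$. The gradient bound holds because $p>1$. As $D^2w_0\geq\alpha(\alpha-1)w_0|z|^{-2}I$, it remains to examine the Hessian of \eqref{w} for $0<y\leq1$.

\medskip
\textbf{Step 2.} Two eigenvalues of $D^2w$ are those of
\[
H=\begin{pmatrix}w_{ss}&w_{sd}\\ w_{sd}&w_{dd}\end{pmatrix}.
\]
Each of the others equals $w_s/s$ or $w_d/d$. Since $P\geq Q$ and $d\leq s$,
\[
\frac{w_d}{d}=\frac{wP}{d^2}\geq\frac{wQ}{s^2}=\frac{w_s}{s}=:b>0.
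\]
A sum of $k$ eigenvalues of $D^2w$ contains none, one or both of the eigenvalues of $H$. Consequently $\Pmk(D^2w)>0$ as soon as
\begin{equation}\label{two}
H+(k-1)bI>0\qquad\text{and}\qquad\tr H+(k-2)b>0.
\end{equation}
Differentiating once more we find
\[
\frac{s^2w_{ss}}w=Q^2-Q-2\kappa y,\qquad\frac{s\,d\,w_{sd}}w=PQ+2\kappa y,\qquad\frac{d^2w_{dd}}w=P^2-P-2\kappa y.
\]
Multiply the first inequality in \eqref{two} on both sides by $w^{-1/2}\diag(s,d)$, and the second by $d^2/w$. They become
\begin{gather}
M:=\begin{pmatrix}Q^2+(k-2)Q-2\kappa y&PQ+2\kappa y\\ PQ+2\kappa y&P^2-P-2\kappa y+(k-1)Qy\end{pmatrix}>0,\label{M}\\
J:=y\big(Q^2+(k-3)Q-2\kappa y\big)+P^2-P-2\kappa y>0.\label{J}
\end{gather}

Suppose that \eqref{M} and \eqref{J} hold for $y\in[0,1]$. Then $\Pmk(D^2w)>0$ for $0<y\leq1$, and $D^2w\geq-(k-1)bI\geq-C_1|z|^{\alpha-2}I$. In $\Sigma'\cap\Gamma_i$ the variable $y$ stays in the compact interval $[\frac1{16},1]$, so the lower bounds with the constant $c_1$ follow by homogeneity. The lemma is thus reduced to \eqref{M} and \eqref{J}.

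\medskip
\textbf{Step 3.} Both $M$ and $J$ increase with $k$, so it suffices to treat $k=4$. We take
\[
p=\tfrac43,\qquad q=\tfrac23-\sigma,\qquad\alpha=2-\sigma,\qquad\text{with }0\leq\sigma\leq\tfrac16.
\]
For $\sigma=0$ we have $\kappa=\frac13$, $P=\frac{4-y}3$ and $Q=\frac{2+y}3$. Then
\[
9M=\begin{pmatrix}16+4y+y^2&8+8y-y^2\\ 8+8y-y^2&4+7y+10y^2\end{pmatrix},\qquad9J=4-y+2y^2+y^3,
\]
and
\[
9\det M=y^2(16+7y+y^2).
\]
By continuity, $M_{11}$ and $J$ remain positive in $[0,1]$ for small $\sigma$. The determinant of $M$ is a polynomial $\Delta(y,\sigma)$, and
\[
\Delta(y,0)\geq y^2,\qquad\Delta(0,\sigma)=pq(2p-2-q)=pq\,\sigma\geq\tfrac23\sigma.
\]
Since $\Delta(0,0)=0$, the polynomial $\Delta(y,\sigma)-\Delta(y,0)-\Delta(0,\sigma)$ is divisible by $\sigma y$. Hence, for an absolute constant $C$ and all $y\in[0,1]$,
\[
\Delta(y,\sigma)\geq y^2+\tfrac23\sigma-C\sigma y\geq\tfrac23\sigma-\tfrac14C^2\sigma^2.
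\]
This is positive for small $\sigma>0$, which gives \eqref{M} and \eqref{J} with $\alpha<2$.

\medskip
\textbf{Step 4.} Finally, let $\alpha\in(1,2)$ be prescribed. Fix $p\in(1,\alpha)$ and $q=\alpha-p$. We have $Q\geq q$ and $P^2-P-2\kappa y\geq p(p-1)-Cy$, with $C$ independent of $k$. So for large $k$ both $M_{22}$ and $J$ are at least $p(p-1)$ in $[0,1]$. As $k\to\infty$, the entry $M_{11}$ tends to infinity uniformly, while $M_{12}$ does not depend on $k$. Thus \eqref{M} and \eqref{J} hold for large $k$.
\end{proof}

The barrier also limits the interior regularity theory. Concave functions of $N-k$ variables solve $\Ppk(D^2u)=0$, so the Lipschitz estimate (F3) cannot be improved to a $C^1$ estimate. These examples are concave, however, and for $k=1$ all solutions are. One might therefore hope for an upper bound on $D^2u$. There is none.

\begin{theorem}\label{singular}
Let $k\geq4$, $N\geq2k$, and let $\alpha\in(1,2)$ be as in Lemma \ref{homog}. There exist a solution $u\in C(\ol B_1)$ of $\Ppk(D^2u)=0$ in $B_1$, orthonormal vectors $e_1,e_2$ and $c>0$ such that
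\[
u(re_1)+u(re_2)-2u\Big(\frac{re_1+re_2}2\Big)\geq c\,r^\alpha\qquad\text{for }0<r<1.
\]
In particular $u$ is not semiconcave near the origin.
\end{theorem}

\begin{proof}
Let $w$ be given by Lemma \ref{homog} for two orthogonal $k$-dimensional subspaces $E_1,E_2$ of $\R^N$. As in the proof of Proposition \ref{barrier}, $w$ is a locally uniform limit of smooth functions with $\Pmk(D^2W)\geq0$ in $\R^N$. Hence $\Ppk(D^2(-w))\leq0$.

The equation $\Ppk(D^2u)=0$ is solvable in a ball for all continuous boundary data \cite{HL1}. Let $u$ be the solution equal to $-w$ on $\partial B_1$. By (F1), $u\leq-w$. The function equal to $0$ on $E_1\cup E_2$ and to $-\max_{\ol B_1}w$ elsewhere is an upper semicontinuous subsolution, by the argument given for \eqref{sub}. So (F1) also gives $u=0$ on $(E_1\cup E_2)\cap B_1$. For unit vectors $e_i\in E_i$, the left hand side of the asserted inequality is therefore at least $2r^\alpha w\big(\frac{e_1+e_2}2\big)$.
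\end{proof}

\end{document}
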